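\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{thm-restate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\let\leq\leqslant
\let\geq\geqslant
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ee}{\mathrm{e}}

\title{An exponential Ramsey theorem for minimum degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every $2$-edge-coloured graph of minimum degree at least $2^{Cd}$ has a monochromatic induced subgraph of minimum degree at least $d$. This is best possible up to the constant $C$, and replaces a triple-exponential bound of Char, Kawarabayashi, and Picasarri-Arrieta. More generally, for all $a$ and $b$, the minimum degree that forces a red induced subgraph of minimum degree $a$ or a blue one of minimum degree $b$ is polynomially equivalent to the Ramsey number $R(a+1,b+1)$.

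For $k$ colours, we show that the threshold is polynomial in the $k$-colour Ramsey number when $k\geq\log d$, and that the exponent tends to $1$ as $k/\log d\to\infty$. We also prove that graphs having a $k$-edge-colouring without monochromatic even holes satisfy $\chi\leq\omega^{1+o(1)}$.
\end{abstract}

\section{Introduction}

In this paper, we show that Ramsey's theorem holds with an exponential bound in every graph of large minimum degree. Let $f(k,d)$ be the least integer such that every $k$-edge-coloured graph $G$ with $\delta(G)\geq f(k,d)$ has a monochromatic induced subgraph of minimum degree at least $d$. The existence of $f(k,d)$ was established by Char, Kawarabayashi, and Picasarri-Arrieta~\cite{CKP}, who made it a tool for proving that graph classes are degree-bounded. They bounded $f(2,d)$ by a triple exponential in $d$, and observed that complete graphs give an exponential lower bound. We are not aware of a better published bound in either direction.

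Our main result closes this gap. It also covers the off-diagonal case, where it matches the Erd\H{o}s--Szekeres bound for complete graphs up to a constant power.

\begin{restatable}{theorem}{mainthm}\label{thm:main}
There is an absolute constant $C$ such that the following holds for all integers $a,b\geq1$. Every graph $G$ with edges coloured red and blue and with
\[
\delta(G)\geq\binom{a+b}{a}^{C}
\]
has a red induced subgraph of minimum degree at least $a$ or a blue induced subgraph of minimum degree at least $b$.
\end{restatable}

Let $g(a,b)$ be the least minimum degree that forces this conclusion. The induced subgraphs of a complete graph are complete, so $g(a,b)\geq R(a+1,b+1)-1$. Standard lower bounds on Ramsey numbers (Proposition~\ref{prop:ramsey}) now show that, up to a power, complete graphs are the worst case.

\begin{corollary}\label{cor:equivalence}
For all $a,b\geq1$, we have $R(a+1,b+1)-1\leq g(a,b)\leq R(a+1,b+1)^{O(1)}$. In particular, $f(2,d)=2^{\Theta(d)}$ for $d\geq 2$.
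\end{corollary}

A second, more elementary argument compares $f(k,d)$ with the $k$-colour Ramsey number $R_k(d+1)$. Here again $f(k,d)\geq R_k(d+1)-1$.

\begin{restatable}{theorem}{manythm}\label{thm:many}
There is an absolute constant $C$ such that, for all integers $k,d\geq2$ and all $\epsilon\in(0,1]$,
\[
f(k,d)\leq(kd)^{Cd/\epsilon}\,R_k(d+1)^{1+\epsilon}.
\]
\end{restatable}

Since $R_k(d+1)\geq2^{kd/6}$, this gives $f(k,d)\leq R_k(d+1)^{O(1)}$ for $k\geq\log d$, and $f(k,d)=R_k(d+1)^{1+o(1)}$ as $k/\log d\to\infty$. For fixed $k\geq3$, it leaves a factor $\log d$ in the exponent, which we have not been able to remove. The same argument has a bipartite form. Recall that an oriented graph is {\it antidirected} if each vertex is a source or a sink.

\begin{restatable}{theorem}{bipthm}\label{thm:bip}
There is an absolute constant $C$ such that the following holds for all integers $k,d,t\geq2$ and all $\epsilon\in(0,1]$. Let $G$ be a graph with $\delta(G)\geq(kd)^{Cd/\epsilon}t^{1+\epsilon}$ in which every set of $t$ vertices contains an independent set of size $d$. Then every $k$-edge-colouring of $G$ has a monochromatic induced bipartite subgraph of minimum degree at least $d$, and every orientation of $G$ has an induced antidirected subdigraph of minimum degree at least $d$.
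\end{restatable}

The closest earlier work concerns dense induced bipartite subgraphs, a question raised by Esperet, Kang, and Thomass\'e~\cite{EKT}. Kwan, Letzter, Sudakov, and Tran~\cite{KLST} found such a subgraph of minimum degree $\Omega_r(\log D/\log\log D)$ in every $K_r$-free graph of minimum degree $D$, and the proof in~\cite{CKP} starts from their theorem. The factor $\log\log D$ was removed for triangle-free graphs by Martinsson and Steiner~\cite{MS}, and for $K_{t,t}$-free graphs see Kuang, Lin, and Wang~\cite{KLW}. These logarithmic bounds come from independent sets that beat Tur\'an's bound by a factor $\log D$. For $K_r$-free graphs, the recent proof of the Ajtai--Erd\H{o}s--Koml\'os--Szemer\'edi conjecture~\cite{OAI} and its refinements (see~\cite{DDMNS}) gain a factor $\Omega(\log D/r)$. In Theorem~\ref{thm:main}, however, the graph may contain cliques of order $\log D$ and more, and then this gain disappears.

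We avoid such bounds by playing the two colours against each other. We take a random set of vertices, biased by a reward for each edge and a penalty $\beta$ for each blue edge, and let $\beta$ increase to infinity. If the set stays dense, we obtain a red induced subgraph. Otherwise the process breaks down at some $\beta$, and we consider the weights with which further vertices could be added to the set. Under these weights, blue edges outnumber red edges by a factor $\ee^{\Omega(\beta)}$, so we exchange the colours and start again. The first round costs a factor $2^{O(d)}$ in the degree. A round that begins with imbalance $K^4$ costs only $\exp(O(d/K))$, and it increases $K$ sharply. The total cost is therefore $2^{O(d)}$.

\medskip

Section~\ref{sec:prelim} collects notation and standard facts. Section~\ref{sec:applications} gives applications, together with two open problems. Theorems~\ref{thm:main}, \ref{thm:many}, and~\ref{thm:bip} are proved in Section~\ref{sec:proofs}.

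\section{Preliminaries}\label{sec:prelim}

\subsection{General notation}

Graphs are finite and simple, and subgraphs are nonempty. Logarithms are natural unless a base is shown. Degrees in a digraph refer to its underlying graph.

Let $G$ be a graph with vertex set $V$. For $v\in V$ and $S\subseteq V$, we put $\deg_S(v)=|N(v)\cap S|$. A {\it cherry} is a path with two edges, not necessarily induced. We write $e(S)$ and $c(S)$ for the numbers of edges and cherries of $G[S]$, so that $c(S)=\sum_{v\in S}\binom{\deg_S(v)}{2}$. When the edges are coloured red and blue, $e_R(S)$ and $e_B(S)$ count the edges of each colour.

For $w\colon V\to\mathbb{R}_{\geq0}$, we put $w(S)=\sum_{v\in S}w(v)$ and $n(w)=w(V)$. We define $e(w)$, $e_R(w)$, $e_B(w)$, and $c(w)$ by counting each edge or cherry with the product of the weights of its vertices. A {\it weighting} is a nonzero function $w\colon V\to[0,1]$. For a weighting, these quantities are the expected counts in a random set containing each vertex $v$ independently with probability $w(v)$.

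\subsection{Basic properties and probabilistic tools}

The first fact follows by repeatedly deleting vertices of degree less than $d$.

\begin{proposition}\label{prop:core}
Every graph $G$ with more than $(d-1)|V(G)|$ edges has an induced subgraph of minimum degree at least $d$.
\end{proposition}

The second is Jensen's inequality, applied once under each of the two distributions.

\begin{proposition}\label{prop:gibbs}
Let $\PP_0$ be a distribution on a finite set, let $H$ be a real function on that set, and put $Z=\EE_0(\ee^H)$. If $\PP(S)=\PP_0(S)\ee^{H(S)}/Z$, then $\EE_0(H)\leq\log Z\leq\EE(H)$.
\end{proposition}

\subsection{Ramsey numbers}

\begin{proposition}\label{prop:ramsey}
For all $a,b\geq1$, we have $\binom{a+b}{a}^{\Omega(1)}\leq R(a+1,b+1)\leq\binom{a+b}{a}$. For all $k,d\geq2$, we have $R_k(d+1)\geq2^{kd/6}$.
\end{proposition}
\begin{proof}
The upper bound is due to Erd\H{o}s and Szekeres~\cite{ES}. For the lower bound, let $x=a/b\geq1$, so that $\binom{a+b}{a}\leq(2\ee x)^b$. If $x<16$, use the bound $R(b+1,b+1)\geq2^{(b+1)/2}$ of Erd\H{o}s~\cite{Erdos}. If $x\geq16$, colour each edge of a complete graph on $\lfloor x^{b/8}\rfloor$ vertices blue with probability $x^{-1/2}$, and red otherwise. The expected numbers of blue copies of $K_{b+1}$ and red copies of $K_{a+1}$ add up to less than $1$.

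The last bound follows from $R_2(d+1)-1\geq2^{d/2}$ and the product inequality $R_{k+2}(s)-1\geq(R_k(s)-1)(R_2(s)-1)$.
\end{proof}

\section{Applications}\label{sec:applications}

\subsection{Regular graphs}

Let $m(G)$ be the largest $d$ such that every $2$-edge-colouring of $G$ has a monochromatic induced subgraph of minimum degree at least $d$. Theorem~\ref{thm:main} determines the order of $m(G)$ for every regular graph, whatever its structure.

\begin{corollary}
Every graph $G$ with minimum degree $\delta\geq2$ and maximum degree $\Delta$ satisfies $\Omega(\log\delta)\leq m(G)\leq2\log_2\Delta+12$.
\end{corollary}
\begin{proof}
The lower bound is Theorem~\ref{thm:main}. For the upper bound, colour the edges uniformly at random. A connected induced subgraph on $s$ vertices with minimum degree at least $2\log_2\Delta+12$ is monochromatic with probability at most $2(64\Delta)^{-s}$. Assign to this event the number $(4\ee\Delta)^{-s}$. A vertex lies in at most $(\ee\Delta)^j$ connected sets of size $j$, so the numbers assigned to the sets meeting a given $s$-set add up to at most $s/12$. Since $2(64\Delta)^{-s}\leq(4\ee\Delta)^{-s}\ee^{-s/6}$, the Lov\'asz Local Lemma~\cite[Lemma~5.1.1]{AS} gives a colouring that avoids all these events.
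\end{proof}

For more than two colours, we do not know whether the threshold is still exponential.

\begin{problem}
Is $f(k,d)=2^{O(d)}$ for every fixed $k\geq3$?
\end{problem}

\subsection{Digraphs}

The first statement below is the sharp form of a result of~\cite{CKP}. The second extends the theorem of Erd\H{o}s and Moser~\cite{EM} on transitive subtournaments to all oriented graphs.

\begin{corollary}
There is a constant $C$ such that, for every $d\geq1$, every digraph of minimum degree at least $2^{Cd}$ has an induced subdigraph of minimum degree at least $d$ that is symmetric or oriented. Every oriented graph of minimum degree at least $2^{Cd}$ has an acyclic induced subdigraph of minimum degree at least $d$.
\end{corollary}
\begin{proof}
For the first statement, colour an edge according to whether it comes from a pair of opposite arcs. For the second, order the vertices and colour each arc according to whether it goes forwards or backwards. Then apply Theorem~\ref{thm:main}.
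\end{proof}

Random colourings and random orientations of complete graphs show that both bounds must be exponential. We also obtain a quantitative version of the second main theorem of~\cite{CKP}.

\begin{corollary}
There is a constant $C$ such that, for all $r,d\geq2$, every oriented graph of minimum degree at least $9^rd^{Cd}$ contains a transitive tournament of order $r$ or an induced antidirected subdigraph of minimum degree at least $d$.
\end{corollary}
\begin{proof}
Every oriented graph on $3^{r+d}$ vertices contains a transitive tournament of order $r$ or an independent set of size $d$. This follows by induction, since any vertex has at least $3^{r+d-1}$ in-neighbours, out-neighbours, or non-neighbours. Apply Theorem~\ref{thm:bip} with $k=2$, $t=3^{r+d}$, and $\epsilon=1$.
\end{proof}

\subsection{Even holes and antidirected cycles}

Let $\mathcal{EH}^{(k)}$ be the class of graphs that have a $k$-edge-colouring with no monochromatic induced even cycle. The class $\mathcal{EH}^{(2)}$ contains all odd-signable graphs. A graph is {\it $\mathcal{AC}$-free} if it has an orientation with no induced antidirected cycle. Polynomial $\chi$-bounding functions for these classes were obtained in~\cite{CKP}. We show that the exponent tends to $1$.

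\begin{corollary}\label{cor:chi}
Fix $k\geq2$, and let $G$ be a graph with clique number $\omega$ that belongs to $\mathcal{EH}^{(k)}$ or is $\mathcal{AC}$-free. Then
\[
\chi(G)\leq\omega\cdot\exp\Big(O_k\big(\sqrt{\log(\omega+2)}\big)\Big).
\]
\end{corollary}
\begin{proof}
Among any $\omega+1$ vertices, two are nonadjacent. A bipartite graph of minimum degree at least $2$ has an induced even cycle. Theorem~\ref{thm:bip}, with $d=2$ and $t=\omega+1$, thus shows that every induced subgraph of $G$ has a vertex of degree less than $(2k)^{2C/\epsilon}(\omega+1)^{1+\epsilon}$. Take $\epsilon=1/\sqrt{\log(\omega+2)}$ and colour greedily.
\end{proof}

This comes within a factor $\omega^{o(1)}$ of answering the following question, which remains open.

\begin{problem}[Char, Kawarabayashi, and Picasarri-Arrieta~\cite{CKP}]
For fixed $k$, do the graphs in $\mathcal{EH}^{(k)}$ satisfy $\chi=O(\omega)$?
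\end{problem}

\section{Dense monochromatic induced subgraphs}\label{sec:proofs}

We first reduce all three theorems to a nearly regular setting. We then prove the lemma that exchanges the colours and deduce Theorem~\ref{thm:main}. The other two theorems are proved last.

\subsection{Regularisation}

A weighting $w$ is {\it $(D,K)$-regular} if $e(w)\geq D\,n(w)$ and $w(N(v))\leq KD$ for every $v$ with $w(v)>0$. We call $w(N(v))$ the {\it $w$-degree} of $v$. If $w$ is $(D,K)$-regular and $0<\theta\leq1$, then $\theta w$ is $(\theta D,K)$-regular.

The next lemma is a weighted form of the familiar dyadic regularisation; compare~\cite{JS}.

\begin{lemma}\label{lem:dyadic}
There is a constant $K_0\geq10$ with the following property. If $G$ has a $(D,K)$-regular weighting and $m=\lfloor\log_2K\rfloor+1$, then $G$ has a $(D/(2048m^6),K_0)$-regular weighting.
\end{lemma}
\begin{proof}
We first construct a $(D/(8m^2),256m^4)$-regular weighting from a $(D,K)$-regular weighting $w$. Restrict $w$ to a set that maximises the ratio $e/n$, and increase $D$ to this maximum. The increase can be undone at the end by scaling. By maximality, every vertex of the support has $w$-degree at least $D$. Moreover, every $w'\leq w$ satisfies $e(w')\leq D\,n(w')$, as is seen by retaining each vertex $v$ independently with probability $w'(v)/w(v)$.

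Put $n=n(w)$. For $0\leq i<m$, let $V_i$ consist of the vertices of the support with $w$-degree in $[2^iD,2^{i+1}D)$. Then $w(V_i)\leq2^{1-i}n$. Choose $i\leq j$ such that the edges with one end in $V_i$ and the other in $V_j$ have total weight at least $Dn/m^2$, and call these edges {\it main}. Let $w'$ equal $w$ on $V_j$, equal $2^{i-j}w$ on $V_i$, and vanish elsewhere. Then $n(w')\leq n'$, where $n'=2^{2-j}n$, and the main edges have $w'$-weight at least $2^iDn'/(4m^2)$. Every vertex has $w'$-degree at most $2^{i+1}D$ along main edges.

Since $e(w')\leq Dn'$, the vertices of $w'$-degree more than $32m^2D$ have total weight at most $n'/(16m^2)$. Setting their weights to zero destroys main edges of weight at most $2^iDn'/(8m^2)$. What remains is $(D/(8m^2),256m^4)$-regular.

Choose $K_0$ such that $2048(\lfloor\log_2x\rfloor+1)^6\leq x$ for all $x>K_0$. Apply the construction once, and repeat it as long as the second parameter exceeds $K_0$. Each repetition at least halves the second parameter, and does not decrease the ratio of the first parameter to the second. After the first application this ratio is $D/(2048m^6)$, and the lemma follows.
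\end{proof}

To treat colourings and orientations together, we use the following terms. A {\it $k$-system} on $G$ consists of a colour $\phi(v,u)\in\{1,\dots,k\}$ for each ordered pair of adjacent vertices, and of sets $F_1,\dots,F_k\subseteq E(G)$. A set of vertices is {\it $i$-free} if it spans no edge of $F_i$. Disjoint nonempty $i$-free sets $I$ and $J$ form an {\it $(i,d)$-pair} if $\phi(v,u)=i$ for all adjacent $v\in J$ and $u\in I$, and the bipartite graph between $I$ and $J$ has minimum degree at least $d$. Proposition~\ref{prop:core} gives the following criterion.
\begin{quote}
$(\star)$ Let $I$ and $J$ be disjoint $i$-free sets with $|J|>(d-1)|I|$. If every $v\in J$ has exactly $d$ neighbours $u\in I$, all with $\phi(v,u)=i$, then there is an $(i,d)$-pair.
\end{quote}

The split into a nearly regular case and a very unbalanced case, used in the next proof, is standard in this area; see~\cite{KO,GH}.

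\begin{lemma}\label{lem:regular}
Let $G$ carry a $k$-system, and let $d_1,\dots,d_k$ be positive integers with maximum $d$. Suppose that, for each $i$, every set of $t$ vertices contains an $i$-free set of size $d_i$. If $\delta(G)\geq D$ for an integer $D\geq100kt$, then $G$ has an $(i,d_i)$-pair for some $i$, or a $(D',K_0)$-regular weighting with $D'=10^{-10}D/(d\log D)^6$.
\end{lemma}
\begin{proof}
Note that $d\leq t$. By passing to a minimal induced subgraph of minimum degree at least $D$, we may assume that $G$ is $D$-degenerate. Orient $G$ so that all out-degrees are at most $D$. Put $n=|V(G)|$ and $X=D^{2d+3}$, and let $A$ be the set of vertices of degree more than $XD$. Then $|A|\leq2n/X\leq n/20$.

If $G-A$ has at least $Dn/4$ edges, then the indicator function of its vertex set is $(D/4,4X)$-regular. Lemma~\ref{lem:dyadic} applies with $m\leq10d\log D$ and gives the required weighting.

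Otherwise, more than $Dn/4$ arcs meet $A$, and at most $D|A|$ of them have their tail in $A$. So at least $Dn/5$ arcs go from $V(G)\setminus A$ to $A$, and at least $n/10$ vertices outside $A$ have at least $D/10$ out-neighbours in $A$. At most $|A|$ vertices have more than $D$ in-neighbours in $A$. Hence at least $n/20$ vertices outside $A$ have between $D/10$ and $2D$ neighbours in $A$. Among them, we can find an independent set $B$ with $|B|\geq n/(20k(D+1))$ and a colour $i$ such that every $v\in B$ has at least $t$ neighbours $u\in A$ with $\phi(v,u)=i$. Fix an $i$-free set $T_v$ of $d_i$ such neighbours.

Let $A'$ contain each vertex of $A$ independently with probability $1/(2D)$. Let $I$ consist of the vertices of $A'$ that have no out-neighbour in $A'$ along an edge of $F_i$. Then $I$ is $i$-free. Let $J$ consist of the vertices $v\in B$ with $N(v)\cap A'=T_v\subseteq I$. The event $v\in J$ asks for $T_v$ to lie in $A'$ and for at most $(d+2)D$ other vertices to lie outside $A'$. Its probability is thus at least $(2D)^{-d}2^{-d-2}$, and
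\[
\EE(|J|)\geq\frac{n}{80k(D+1)(4D)^d}>\frac{2dn}{X}\geq d|A|.
\]
Some outcome has $|J|>d|I|$, and $(\star)$ applies.
\end{proof}

\subsection{Exchanging the colours}

Now let the edges of $G$ be coloured red and blue. A weighting $w$ is {\it $(D,K,M)$-red} if
\begin{equation}\label{eq:state}
e(w)\geq D\,n(w)+\frac{c(w)}{KD}+M\,e_B(w),
\end{equation}
and {\it $(D,K,M)$-blue} if the same holds with $e_R$ in place of $e_B$. Thus $D$ measures the degree, $K$ the irregularity, and $M$ the imbalance between the colours. Inequality~\eqref{eq:state} is preserved when $w$ and $D$ are multiplied by the same positive number, and for a weighting it implies $D\leq|V(G)|$.

The following lemma is the heart of the paper. Its use of a Gibbs measure is in the tradition of the hard-core method for independent sets~\cite{Shearer,DJPR}, and the idea of working with vertex weights is familiar from~\cite{MS,OAI}.

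\begin{lemma}\label{lem:swap}
There are absolute constants $C_1$ and $\beta_*$ such that the following holds. Let $a\geq1$ be an integer, and suppose that $G$ has no red induced subgraph of minimum degree at least $a$. Let $w$ be a $(D,K,M)$-red weighting with $D\geq6a$, $K\geq100$, and $M\geq1/2$. Let $\alpha>0$ satisfy
\[
\alpha M\geq\max\{\beta_*,K,1/\alpha\}.
\]
Then $G$ has a $(D',K',K'^4)$-blue weighting with
\[
K'\geq\exp(\alpha M/100)\qquad\text{and}\qquad D'\geq K'D\exp(-C_1\alpha Ka).
\]
\end{lemma}
\begin{proof}
We take $\beta_*$ large enough for the estimates below. Put $p=(3a/D)w$ and $n=n(p)$. Then $p\leq1/2$, and $p$ is $(3a,K,M)$-red. Let $\PP_0$ be the law of a random set containing each vertex $v$ independently with probability $p(v)$.

\medskip\noindent
{\it Step 1: choosing the penalty.}
Put $\beta_0=\alpha M$ and $\Lambda=1600^{200}\cdot3Ka$. For $\beta\geq\beta_0$, define
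\[
\mu(\beta)=\alpha a\Big(1+\frac{\beta_0}{\beta}\Big),\qquad
\gamma(\beta)=\frac{\alpha}{\Lambda}\max\Big\{1,\Big(\frac{800\alpha}{\beta}\Big)^{200}\Big\}.
\]
Since $\alpha\leq2\beta$, we have
\begin{equation}\label{eq:gamma}
\frac{\alpha}{\Lambda}\leq\gamma(\beta)\leq\frac{\alpha}{3Ka}\leq\frac{\beta}{150}.
\end{equation}
For $S\subseteq V(G)$, let
\[
H_\beta(S)=\alpha e(S)-\beta e_B(S)-\gamma(\beta)c(S)-\mu(\beta)|S|,
\]
and let $F(\beta)=\log\EE_0(\ee^{H_\beta})$. By Proposition~\ref{prop:gibbs} and~\eqref{eq:state},
\[
F(\beta_0)\geq\alpha\Big(e(p)-Me_B(p)-\frac{c(p)}{3Ka}-2an\Big)\geq\alpha an.
\]
If $S$ spans a blue edge, then $H_\beta(S)\to-\infty$ as $\beta\to\infty$. Otherwise $e(S)\leq(a-1)|S|$ by Proposition~\ref{prop:core}, so $H_\beta(S)\leq-\alpha|S|$. Hence $F$ has a negative limit at infinity.

The continuous function $\Phi(\beta)=F(\beta)-\alpha an\beta_0/\beta$ therefore has a largest zero. Just to the right of this zero, $F$ is positive and $\Phi$ is negative. By the mean value theorem, there is some $\beta>\beta_0$, different from $800\alpha$, with $F(\beta)>0$ and $\Phi'(\beta)<0$. We fix this $\beta$, and write $H=H_\beta$, $\gamma=\gamma(\beta)$, and $\gamma'=\gamma'(\beta)\leq0$.

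From now on, $S$ is a random set with law $\PP$ proportional to $\PP_0(S)\ee^{H(S)}$. Put $\nu=\EE(|S|)>0$ and $\eta=\alpha a\beta_0/\beta^2\geq a/\beta^2$. As $\mu'(\beta)=-\eta$, the inequality $\Phi'(\beta)<0$ reads
\begin{equation}\label{eq:blocked}
\EE(e_B(S))>|\gamma'|\,\EE(c(S))+\eta n+\eta\nu.
\end{equation}

\medskip\noindent
{\it Step 2: controlling the degrees in $S$.}
By~\eqref{eq:gamma}, every integer $x\geq0$ satisfies
\begin{equation}\label{eq:quadratic}
\alpha x-\gamma\binom{x}{2}\leq2\alpha x-\frac{\gamma x^2}{2}\leq\frac{2\alpha^2}{\gamma}\leq2\alpha\Lambda.
\end{equation}
Summing over the degrees in $G[S]$ gives $2\alpha e(S)-\gamma c(S)\leq2\alpha\Lambda|S|$. Also $\EE(H)\geq F(\beta)>0$ by Proposition~\ref{prop:gibbs}, so $\gamma\EE(c(S))\leq\alpha\EE(e(S))$. It follows that
\begin{equation}\label{eq:moments}
\EE(e(S))\leq2\Lambda\nu\qquad\text{and}\qquad\EE(c(S))\leq2\Lambda^2\nu.
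\end{equation}

Put $z(v)=p(v)/(1-p(v))\leq2p(v)$. For $v\notin S$, put $h_S(v)=H(S\cup\{v\})-H(S)$. Then $\PP(S\cup\{v\})=\PP(S)z(v)\ee^{h_S(v)}$, and $h_S(v)$ is at most the left-hand side of~\eqref{eq:quadratic} with $x=\deg_S(v)$.

Let $T=\beta/(100\gamma)$. Call a set $U\subseteq S$ {\it light} if each of its vertices has at most $T$ neighbours in $S\setminus U$. We claim that
\begin{equation}\label{eq:light}
\text{the expected number of light blue edges in $S$ exceeds $a\nu/\beta^2$.}
\end{equation}
The number of edges of $G[S]$ that are not light is at most the sum $W$ of $\deg_S(v)$ over all $v\in S$ with $\deg_S(v)>T+1$. If $\beta<800\alpha$, then $|\gamma'|=200\gamma/\beta=2/T$, and so $W\leq2c(S)/T=|\gamma'|c(S)$. If $\beta>800\alpha$, then $T>8\alpha/\gamma$. For $v\notin S$ with $x=\deg_S(v)>T$, inequality~\eqref{eq:quadratic} then gives $h_S(v)\leq-\gamma x^2/4\leq-\beta x/400$. Therefore
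\[
\EE(W)\leq\sum_vz(v)\cdot\max_{x\geq1}x\ee^{-\beta x/400}\leq2n\ee^{-\beta/400}\leq\eta n.
\]
In both cases, \eqref{eq:light} follows from~\eqref{eq:blocked}.

\medskip\noindent
{\it Step 3: the new weights.}
Define a random function $q=q_S$ on $V(G)$ by
\[
q(v)=\begin{cases}z(v)\ee^{h_S(v)}&\text{if $v\notin S$ and $\deg_S(v)\leq T$,}\\0&\text{otherwise.}\end{cases}
\]
By~\eqref{eq:quadratic}, its values are at most $\lambda=(6a/D)\ee^{2\alpha\Lambda}$.

Let $\kappa(U,S)$ be the number of cherries of $G[S]$ with at least two vertices in $U$. If $U$ and $S$ are disjoint, then
\[
H(S\cup U)-H(S)=\sum_{u\in U}h_S(u)+\alpha e(U)-\beta e_B(U)-\gamma\kappa(U,S\cup U).
\]
Substituting $S\cup U$ for $S$ in the expectation, we obtain for every fixed set $U$ the identity
\begin{equation}\label{eq:cavity}
\EE\Big(\prod_{u\in U}q(u)\Big)
=\ee^{\beta e_B(U)-\alpha e(U)}\,\EE\Big(\mathbf{1}\{U\subseteq S\text{ and $U$ is light}\}\,\ee^{\gamma\kappa(U,S)}\Big).
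\end{equation}
(This is a discrete form of the Georgii--Nguyen--Zessin formula for Gibbs measures.)

If $|U|=1$, then $\kappa=0$. If $U$ is a light pair, a vertex of $S\setminus U$ with zero, one, or two neighbours in $U$ contributes at most zero, one, or three cherries, respectively. Hence $\kappa\leq3T$ and $\gamma\kappa\leq0.03\beta$. If $U$ is a light triple, then similarly $\kappa\leq9T+3$, and $\gamma\kappa\leq0.11\beta$ by~\eqref{eq:gamma}.

Let $\tau(q)$ be the weighted count of triangles with three blue edges. Let $c^*(q)=c(q)-3\tau(q)$ be the weighted count of cherries not contained in such a triangle. The vertex set $U$ of a cherry of this last kind has $e(U)\geq2$ and $e_B(U)\leq2$. Put
\[
\Delta=\frac{a\,\ee^{\beta-\alpha}}{\beta^2}.
\]
Since $K\leq\beta$, we have $\Lambda/a=O(\beta)$. Thus \eqref{eq:moments}, \eqref{eq:light}, and~\eqref{eq:cavity} give
\begin{align}
\EE(n(q))&\leq\nu,\label{eq:n}\\
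\Delta\nu<\EE(e_B(q))&\leq\ee^{1.03\beta-\alpha}\cdot2\Lambda\nu\leq\ee^{0.04\beta}\Delta\nu,\label{eq:b}\\
\EE(e_R(q))&\leq\ee^{0.03\beta-\alpha}\cdot2\Lambda\nu\leq\ee^{-0.96\beta}\Delta\nu,\label{eq:r}\\
\EE(c^*(q))&\leq\ee^{2.11\beta-2\alpha}\cdot2\Lambda^2\nu\leq\ee^{0.12\beta}\Delta^2\nu.\label{eq:c}
\end{align}

\medskip\noindent
{\it Step 4: extracting a blue weighting.}
We will find a nonzero function $u\colon V(G)\to[0,\lambda]$ and numbers $L\geq\Delta/4$ and $K'\in[\ee^{\beta/100},\ee^{\beta/4}]$ such that
\begin{equation}\label{eq:goal}
e(u)\geq L\,n(u)+\frac{c(u)}{K'L}+K'^4e_R(u).
\end{equation}
This suffices with $C_1=9\cdot1600^{200}$, because $u/\lambda$ is then $(L/\lambda,K',K'^4)$-blue and
\[
\frac{L}{\lambda}\geq\frac{D\,\ee^{\beta-\alpha-2\alpha\Lambda}}{24\beta^2}\geq K'D\,\ee^{-3\alpha\Lambda}.
\]

Suppose first that $3\EE(\tau(q))\leq\ee^{0.2\beta}\Delta^2\nu$. Then $\EE(c(q))\leq2\ee^{0.2\beta}\Delta^2\nu$ by~\eqref{eq:c}. Take $L=\Delta/3$ and $K'=\ee^{0.21\beta}$. By \eqref{eq:n}--\eqref{eq:r},
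\[
\EE\Big(L\,n(q)+\frac{c(q)}{K'L}+K'^4e_R(q)\Big)
\leq\Big(\frac13+6\ee^{-0.01\beta}+\ee^{-0.12\beta}\Big)\Delta\nu<\EE(e(q)).
\]
So some outcome $u=q_S$ satisfies~\eqref{eq:goal} strictly, and is in particular nonzero.

Suppose now that $3\EE(\tau(q))>\ee^{0.2\beta}\Delta^2\nu$, and take $K'=\ee^{\beta/100}$. Let $q^v$ be the restriction of $q$ to the blue neighbours of $v$. Let $y(\cdot)$ denote the weighted count of pairs of distinct vertices that do not form a blue edge. We have
\[
\sum_vq(v)e_B(q^v)=3\tau(q),\qquad\sum_vq(v)n(q^v)=2e_B(q),\qquad\sum_vq(v)y(q^v)\leq c^*(q).
\]
Since $2\ee^{0.04\beta}+4\ee^{0.16\beta}<\ee^{0.2\beta}$, inequalities \eqref{eq:b} and~\eqref{eq:c} show that some $u=q_S^v$ satisfies
\[
e_B(u)>\Delta\,n(u)+4K'^4y(u).
\]
Take $L=e(u)/(4n(u))>\Delta/4$. Then $L\,n(u)=e(u)/4$ and $K'^4e_R(u)\leq K'^4y(u)\leq e(u)/4$. To bound the remaining term, let $\sigma_j$ be the $j$th elementary symmetric polynomial in the values of $u$. Comparing coefficients gives $\sigma_1\sigma_3\leq\sigma_2^2$. As $\sigma_1=n(u)$ and $\sigma_2=e_B(u)+y(u)\leq2e(u)$, we get
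\[
c(u)\leq3\sigma_3\leq\frac{12e(u)^2}{n(u)}=48L\,e(u).
\]
Hence $c(u)/(K'L)\leq e(u)/2$, and~\eqref{eq:goal} holds.
\end{proof}

\subsection{Two colours}

We restate the main theorem before proving it.

\mainthm*
\begin{proof}
Let $C$ be a large integer, and suppose that $G$ is a counterexample. By symmetry, we may assume that $a\leq b$. Put $B=\binom{a+b}{a}$, and note that $B\geq a+b$ and $B\geq((a+b)/a)^a\geq2^a$.

Consider the $2$-system in which $\phi$ is the given colouring and $F_i$ is the set of edges not coloured $i$. An $(i,d)$-pair induces a subgraph of colour $i$ and minimum degree at least $d$. Since $G$ has no blue $K_{b+1}$, Proposition~\ref{prop:ramsey} shows that every set of $B$ vertices contains $a$ vertices spanning no blue edge. Likewise, it contains $b$ vertices spanning no red edge. Lemma~\ref{lem:regular}, with $t=B$ and $D=B^C$, therefore gives a $(4D_0,K_0)$-regular weighting $w$ with $D_0\geq B^{C/2}$.

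Put $K=16K_0$. The bound on the $w$-degrees gives $c(w)\leq4K_0D_0\,e(w)$, so
\[
D_0\,n(w)+\frac{c(w)}{KD_0}+\frac{e_B(w)}{2}\leq\frac{e(w)}4+\frac{e(w)}4+\frac{e(w)}2.
\]
Thus $w$ is $(D_0,K,1/2)$-red. Apply Lemma~\ref{lem:swap} with $\alpha=A\log((a+b)/a)$, where $A$ is a large absolute constant chosen before $C$. We obtain a $(D_1,K_1,K_1^4)$-blue weighting with
\[
K_1\geq\Big(\frac{a+b}{a}\Big)^{A/200}\geq\max\Big\{\frac ba,\beta_*,100\Big\}
\qquad\text{and}\qquad D_1\geq D_0B^{-C_1KA}.
\]

Suppose that we have a $(D_j,K_j,K_j^4)$-red or $(D_j,K_j,K_j^4)$-blue weighting, with $K_j\geq K_1$ and $D_j\geq6b$. Apply Lemma~\ref{lem:swap} with $\alpha=K_j^{-2}$, exchanging the names of the colours if necessary. Here $\alpha M=K_j^2$, so the hypotheses hold. We obtain a weighting of the same form for the other colour, with
\[
K_{j+1}\geq\exp(K_j^2/100)\geq2K_j\qquad\text{and}\qquad D_{j+1}\geq2D_j\exp(-C_1b/K_j).
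\]
The sum of the numbers $b/K_j$ is at most $2b/K_1\leq2a\leq3\log B$. Hence, if $C$ is large enough, every weighting in the sequence satisfies
\[
D_j\geq2^{j-1}B^{C/2-C_1(KA+3)}\geq2^{j-1}\cdot6b.
\]
So the sequence never stops and $D_j\to\infty$. This contradicts $D_j\leq|V(G)|$.
\end{proof}

\subsection{Many colours}

Theorems~\ref{thm:many} and~\ref{thm:bip} follow from one statement about systems. Its proof uses dependent random choice~\cite{FS} when the graph has a dense part, and otherwise a sampling argument of the kind found in~\cite{KLST,KLW}. A related dichotomy, between dense parts and induced $C_4$-free subgraphs, appears in~\cite{HMST}.

\begin{proposition}\label{prop:system}
There is an absolute constant $C$ such that the following holds for all integers $k,d,t\geq2$ and all $\epsilon\in(0,1]$. Let $G$ carry a $k$-system in which, for each $i$, every set of $t$ vertices contains an $i$-free set of size $d$. If $\delta(G)\geq(kd)^{Cd/\epsilon}t^{1+\epsilon}$, then $G$ has an $(i,d)$-pair for some $i$.
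\end{proposition}
\begin{proof}
Put
\[
Q=200K_0kd,\qquad\rho=Q^{-3},\qquad s=d+\lceil2d/\epsilon\rceil,\qquad m=\lceil2t^{1+\epsilon/2}(k/\rho)^s\rceil.
\]
We have $(\log x)^6\leq(24/\epsilon)^6x^{\epsilon/4}$ for $x\geq1$, and $(1+\epsilon)(1-\epsilon/4)\geq1+\epsilon/2$. So, for large $C$, Lemma~\ref{lem:regular} allows us to assume that $G$ has a $(D,K_0)$-regular weighting $w$ with $D\geq Q^{3d}m$. Delete the vertices of weight zero. Say that sets $X$ and $Y$, not necessarily disjoint, are {\it dense} if $w(X),w(Y)\geq m$ and
\[
\sum_{x\in X}w(x)\,w(N(x)\cap Y)\geq\rho\,w(X)w(Y).
\]

\medskip\noindent
{\it Case 1: some sets $X$ and $Y$ are dense.}
The function $mw/w(X)$ on $X$ takes values in $[0,1]$ and has sum $m$, so it is an average of indicator functions of $m$-subsets of $X$. The same holds for $Y$. Hence there are $m$-sets $X'$ and $Y'$ and a colour $i$ such that at least $(\rho/k)m^2$ pairs $(x,y)\in X'\times Y'$ are adjacent with $\phi(x,y)=i$. Call these pairs {\it linked}.

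Pick $s$ vertices of $Y'$ uniformly and independently, and let $U$ consist of the vertices of $X'$ linked to all of them. By convexity, $\EE(|U|)\geq(\rho/k)^sm\geq2t$. Call a $d$-subset of $X'$ {\it bad} if fewer than $t$ vertices of $Y'$ are linked to all its elements. The expected number of bad subsets of $U$ is at most $m^d(t/m)^s\leq1$, since $(m/t)^{s-d}\geq t^d$. So some $t$-subset of $X'$ contains no bad set. It contains an $i$-free $d$-set $J$, and the vertices linked to all of $J$ include an $i$-free $d$-set $I$. These two sets form an $(i,d)$-pair.

\medskip\noindent
{\it Case 2: no two sets are dense.}
Put $n=n(w)$, $\Delta=K_0D$, and $\theta=1/(Q\Delta)$. Let $N_i(v)$ be the set of neighbours $u$ of $v$ with $\phi(v,u)=i$. Choose $i$ such that $\sum_vw(v)w(N_i(v))\geq2Dn/k$, and let $B$ be the set of vertices $v$ with $w(N_i(v))\geq D/k$. As all $w$-degrees are at most $\Delta$, we have $w(B)\geq n/(kK_0)$.

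Let $A$ contain each vertex $u$ independently with probability $\theta w(u)$, and let $I$ be the set of isolated vertices of $G[A]$. Call $v\in B$ {\it good} if $N(v)\cap A$ consists of exactly $d$ vertices, all in $I\cap N_i(v)$. Let $\pi_v$ be the probability that $v$ is good, and put $x_v=\theta w(N_i(v))\geq1/(QkK_0)$.

Draw $d$ vertices of $N_i(v)$ independently, with probabilities proportional to $w$. Two given draws coincide with probability at most $k/D\leq\rho$. They are adjacent with probability at most $\rho$, because $N_i(v)$ is not dense with itself. So the draws form an independent $d$-set with probability at least $1-d^2\rho\geq1/2$. Given that a particular independent $d$-subset of $N_i(v)$ lies in $A$, the probability that $A$ contains no other neighbour of this set or of $v$ is at least $1-(d+1)\theta\Delta\geq1/2$. Therefore
\[
\pi_v\geq\frac{x_v^d}{4\,d!}\geq Q^{-3d}.
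\]

Let $\pi_{uv}$ be the probability that $u$ and $v$ are both good. Suppose that $w(N(u)\cap N(v))\leq\rho\Delta$. Summing over the number $j$ of common neighbours in $A$, we get
\[
\pi_{uv}\leq\sum_{j=0}^d\frac{(\rho/Q)^j}{j!}\cdot\frac{(x_ux_v)^{d-j}}{(d-j)!^2}
\leq\frac{(x_ux_v)^d}{d!^2}\exp\Big(\frac{d^2\rho}{Qx_ux_v}\Big)\leq44\pi_u\pi_v,
\]
as the argument of the exponential is at most $1$. For fixed $v\in B$, the vertices $u\in B$ with $w(N(u)\cap N(v))>\rho\Delta$ have total weight less than $m$, since otherwise their set would be dense with $N(v)$. For these vertices we use $\pi_{uv}\leq\pi_v\leq Q^{3d}\pi_u\pi_v$.

Now select each good vertex $v$ independently with probability $w(v)/(100\Delta\pi_v)\leq1$. Let $J$ consist of the selected vertices with no selected neighbour. For every $v\in B$,
\[
\PP(v\in J)\geq\frac{w(v)}{100\Delta}\Big(1-\frac{44\Delta+Q^{3d}m}{100\Delta}\Big)\geq\frac{w(v)}{200\Delta}.
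\]
Hence $\EE(|J|)\geq n/(200kK_0\Delta)=d\theta n>(d-1)\EE(|I|)$. The sets $I$ and $J$ are independent. They are disjoint, because the vertices of $J$ have neighbours in $A$ and those of $I$ do not. So $(\star)$ applies to some outcome.
\end{proof}

\manythm*
\begin{proof}
We may assume that the graph has no monochromatic $K_{d+1}$. Let $\phi$ be the given colouring, and let $F_i$ be the set of edges not coloured $i$. By giving all non-edges colour $i$, we see that every set of $t=R_k(d+1)$ vertices contains an $i$-free set of size $d$. The pair given by Proposition~\ref{prop:system} induces a monochromatic subgraph of minimum degree at least $d$.
\end{proof}

\bipthm*
\begin{proof}
Apply Proposition~\ref{prop:system} with $F_i=E(G)$ for every $i$, so that the $i$-free sets are the independent sets. For an edge-colouring, let $\phi$ be that colouring. For an orientation, let $\phi(v,u)=1$ if the edge is directed from $v$ to $u$, and $\phi(v,u)=2$ otherwise. In each case, an $(i,d)$-pair induces the required subgraph.
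\end{proof}

\end{document}
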